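\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cK}{\mathcal K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Universality of Constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

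\begin{abstract}
Templates of constraint satisfaction problems are compared by pp-interpretations and, more generally, by pp-constructions. Feller and Pinsker showed that pp-bi-interpretability is tame on transitive model-complete cores without algebraicity: it is smooth, and it is decidable over transitive finitely bounded homogeneous Ramsey structures. We determine the exact Borel complexity of pp-constructibility on $\omega$-categorical templates and find the opposite behaviour. It is Borel bireducible with the universal countable Borel quasi-order, and this complexity is attained on transitive homogeneous model-complete cores without algebraicity in one fixed binary signature. In particular, templates cannot be classified up to mutual pp-constructibility by Borel real invariants. On the positive side, we show that bi-interpretability of finitely bounded homogeneous Ramsey structures in binary signatures is decidable, with no assumption on algebraicity.
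\end{abstract}

\maketitle

\section{Introduction}

A \emph{template} is a countable structure $\bA$ in a finite relational signature. Its constraint satisfaction problem $\CSP(\bA)$ is the class of finite structures that have a homomorphism to $\bA$. For finite templates, this problem is always in P or NP-complete~\cite{Bulatov,Zhuk}. Bodirsky and Pinsker conjecture the same for first-order reducts of finitely bounded homogeneous structures, see~\cite{Book}. All of these templates are $\omega$-categorical.

A classification on this scale has to identify templates whose problems reduce to one another for structural reasons. Feller and Pinsker~\cite{FP} proposed to ask how complicated such an identification is in its own right. We answer this question, in the sense of Borel reducibility, for the identification given by gadget reductions.

\subsection{Interpretations and constructions}

Two $\omega$-categorical templates are \emph{pp-bi-interpretable} if and only if their polymorphism clones are topologically isomorphic~\cite{TopoBirk}. This relation is well behaved under the following assumptions.

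\begin{theorem}[Feller and Pinsker~\cite{FP}]\label{thm:FP}
Pp-bi-interpretability is smooth on transitive $\omega$-categorical model-complete cores without algebraicity. It is decidable for the model-complete cores of first-order reducts of transitive finitely bounded homogeneous Ramsey structures, provided that these cores have no algebraicity.
\end{theorem}

Many reductions between CSPs also replace a template by a homomorphically equivalent one, or add constants to a model-complete core. Barto, Opr\v{s}al, and Pinsker~\cite{BOP} showed that every combination of these steps with pp-interpretations amounts to a single \emph{pp-construction}, that is, a pp-power followed by homomorphic equivalence. On instances, a pp-construction replaces every variable by a tuple and every constraint by a fixed gadget. The conjectured border between P and NP-completeness is stated in these terms: a template should be hard precisely when it pp-constructs $K_3$. We write $\bB\preceq\bA$ if $\bA$ pp-constructs $\bB$.

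\subsection{Descriptive set theory}

A binary relation $P$ on a standard Borel space \emph{Borel-reduces} to another such relation $Q$ if some Borel map $h$ satisfies $x\mathrel{P}y\iff h(x)\mathrel{Q}h(y)$. An equivalence relation is \emph{smooth} if it Borel-reduces to equality of real numbers.

A Borel quasi-order is \emph{countable} if every point has countably many predecessors. There is a \emph{universal} countable Borel quasi-order, to which all others reduce~\cite{Williams}. Likewise, there is a universal countable Borel equivalence relation $E_\infty$, and it is not smooth~\cite{DJK}. Nies, Schlicht, and Tent~\cite{NST} proved that first-order bi-interpretability of $\omega$-categorical structures reduces to $E_\infty$. Nies and Paolini~\cite{NP} proved that it is smooth in the absence of algebraicity.

\subsection{Algebraicity}

The assumption of no algebraicity in Theorem~\ref{thm:FP} forces every isomorphism between the automorphism groups to come from a bijection between the domains, by an argument going back to Rubin~\cite{Rubin}. This fails for some of the most familiar templates.

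\begin{example}\label{ex:allen}
Allen's interval algebra is the structure on the pairs $p<q$ of rationals whose binary relations describe the relative position of two intervals. It is finitely bounded and homogeneous~\cite{Book}. It is bi-interpretable with $(\bQ,<)$, and hence Ramsey, but no bijection between the domains identifies the two groups. It has algebraicity, since an interval is determined by two others that share its left and its right endpoint, respectively.
\end{example}

To decide bi-interpretability for such structures, one needs a computable bound on the dimension of the interpretations.

\subsection{Our contributions}

\subsubsection{The complexity of constructibility}

Our main result is the following.

\begin{theorem}\label{thm:main}
The quasi-order $\preceq$ on $\omega$-categorical templates is Borel bireducible with the universal countable Borel quasi-order. The same holds for its restriction to transitive homogeneous model-complete cores without algebraicity in a signature of five binary relations.
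\end{theorem}

\begin{corollary}\label{cor:main}
On both classes, mutual pp-constructibility is Borel bireducible with $E_\infty$. In particular, it is not smooth.
\end{corollary}

Thus, on one and the same class of templates, pp-bi-interpretability is smooth while mutual pp-constructibility has the largest complexity it could have. It also follows that the model-complete core has no analogue for pp-constructions. Isomorphism of $\omega$-categorical structures is smooth, so no Borel map can select one isomorphism type in every class of mutually pp-constructible templates.

Our templates are obtained by forbidding finite configurations, as in the work of Henson~\cite{Henson} and of Bodirsky and Grohe~\cite{BG}. The strategy of combining a recursive coding with generic information is due to Slaman and Steel, see~\cite{MSS}. Marks~\cite{Marks} adapted it to resource-bounded reducibilities. To apply it here, we give a self-similar coding that pp-powers can decode, and we bound the amount of information that a fixed pp-power can access.

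\subsubsection{Bi-interpretability with algebraicity}

We say that $\bA$ has \emph{closure arity at most $r$} if every element that is definable over a finite set $S$ is already definable over a subset of $S$ of size at most $r$. A structure without algebraicity has closure arity at most $1$. The structure in Example~\ref{ex:allen} has closure arity at most $2$.

\begin{theorem}\label{thm:dec}
The following problem is decidable:
\begin{itemize}
\item \textbf{Given:} A number $r\geq1$, and infinite finitely bounded homogeneous Ramsey structures $\bA,\bB$ of closure arity at most $r$.
\item \textbf{Question:} Are $\bA,\bB$ first-order bi-interpretable?
\end{itemize}
Pp-bi-interpretability is also decidable for given first-order reducts $\bC,\bD$ of $\bA,\bB$ that are transitive model-complete cores with $\Aut(\bC)=\Aut(\bA)$ and $\Aut(\bD)=\Aut(\bB)$.
\end{theorem}

\begin{corollary}\label{cor:binary}
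If all relations of $\bA$ and $\bB$ have arity at most two, then both problems are decidable without any assumption on closure arity.
\end{corollary}

\subsection{Discussion}

Theorem~\ref{thm:main} settles the descriptive question for pp-constructibility. It does not settle the computational one. Our templates have homogeneous Ramsey expansions by a linear order~\cite{NR}, but they are in general not finitely bounded. We do not determine whether $\preceq$ is decidable for reducts of finitely bounded homogeneous Ramsey structures, and our results neither prove nor refute the Bodirsky--Pinsker conjecture.

Theorem~\ref{thm:dec} is incomparable with the decidability statement of Theorem~\ref{thm:FP}. It allows algebraicity on both sides, but it only covers templates that have the same automorphisms as their Ramsey ground structure. We know of no finitely bounded homogeneous Ramsey structure of unbounded closure arity, but we can rule one out only in binary signatures.

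\subsection{Organization of the paper}

Section~\ref{sect:prelim} fixes notation and lists the results we use. Section~\ref{sect:constr} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sect:biint}, which is independent of Section~\ref{sect:constr}, proves Theorem~\ref{thm:dec} and Corollary~\ref{cor:binary}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Model theory}

Structures are countable and relational, and $A$ denotes the domain of $\bA$. We write $\bX\to\bA$ if there is a homomorphism from $\bX$ to $\bA$. The facts in this subsection can be found in~\cite{Book}.

The \emph{age} of $\bA$ is the class of finite structures that embed into it. The structure is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. A homogeneous structure is determined by its age, and it embeds every countable structure whose age is contained in its own. A structure is \emph{finitely bounded} if its age is described by finitely many forbidden substructures, called \emph{bounds}. Algorithms receive a finitely bounded homogeneous structure as its list of bounds, and a first-order reduct as a finite list of quantifier-free formulas.

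A structure is \emph{transitive} if its automorphism group is. It has \emph{no algebraicity} if the stabiliser of each finite set has no finite orbit outside that set. It is a \emph{model-complete core} if each endomorphism agrees with an automorphism on each finite set.

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, which may include equalities. For $\omega$-categorical structures we use three facts.
\begin{itemize}
\item Two templates with the same CSP are homomorphically equivalent.
\item A non-empty relation is pp-definable if and only if all polymorphisms preserve it.
\item In a model-complete core, every orbit of tuples is pp-definable.
\end{itemize}

\subsection{Interpretations and constructions}

A \emph{first-order interpretation} of $\bA$ in $\bB$ is a partial surjection $B^d\to A$ under which the domain, equality, and the relations of $\bA$ have definable preimages. Two interpretations in opposite directions form a \emph{bi-interpretation} if both composites have definable graphs. The pp-versions ask for pp-definability throughout. Infinite $\omega$-categorical structures are first-order bi-interpretable if and only if their automorphism groups are topologically isomorphic~\cite{AZ}.

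A \emph{gadget scheme} $\Gamma$ of dimension $d$ assigns a pp-formula with $dk$ free variables to each $k$-ary symbol of a finite signature. Evaluating these formulas in $\bA$ gives a structure $\Gamma(\bA)$ on $A^d$, called a \emph{pp-power} of $\bA$. We have $\bB\preceq\bA$ if $\bB$ is homomorphically equivalent to a pp-power of $\bA$. This relation is transitive~\cite{BOP}.

For a finite structure $\bX$, we form $\Gamma^*(\bX)$ as follows. Take $d$ \emph{main variables} for each element of $\bX$. For each tuple in a relation of $\bX$, add a copy of the corresponding formula with fresh quantified variables. Finally, identify variables according to the equalities. Then
\begin{equation}\label{eq:adjoint}
\bX\to\Gamma(\bA)\iff\Gamma^*(\bX)\to\bA.
\end{equation}

\subsection{Ramsey theory}

The Ramsey property refers to colourings of embeddings, as in~\cite{FP}. A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point.

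\begin{theorem}[\cite{KPT}; \cite{BPT}]\label{thm:KPT}
If $\bA$ is a homogeneous Ramsey structure, then $\Aut(\bA)$ and all its open subgroups are extremely amenable.
\end{theorem}

\begin{theorem}[Bodirsky, Pinsker, and Tsankov~\cite{BPT}]\label{thm:BPT}
Given a finitely bounded homogeneous Ramsey structure $\bA$, a first-order reduct $\bC$, and a relation $R$ defined in $\bA$, it is decidable whether $R$ is pp-definable in $\bC$.
\end{theorem}

\subsection{Descriptive set theory}

The $\omega$-categorical templates form a standard Borel space under the usual coding of structures, see~\cite{Kechris,NST}. Every standard Borel space has a Borel injection into $2^{\bN}$. If $\leq$ is a countable Borel quasi-order on $X$, then by the Lusin--Novikov theorem~\cite[18.10]{Kechris} there are Borel maps $g_i\colon X\to X$ such that
\begin{equation}\label{eq:LN}
\{y\mid y\leq x\}=\{g_i(x)\mid i\in\bN\}\qquad\text{for all }x\in X.
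\end{equation}

\section{On constructibility}\label{sect:constr}

We attach a template $\bA_S$ to each set $S$ of words. We then show that pp-powers of $\bA_S$ can recover two designated parts of $S$, and that a fixed pp-power only has access to words whose length is linear in the size of the instance. These two facts drive the reduction.

\subsection{Templates from sets of words}

Let $\tau$ consist of the binary symbols $R_0,R_1,R_\#,E,N$. A pair in $R_a$ is an \emph{arc with label $a$}. A $\tau$-structure is \emph{complete} if all its relations are irreflexive, $E$ and $N$ are symmetric, and any two distinct elements are joined in exactly one of eight ways: by $E$, by $N$, or by an arc with one of three labels and one of two directions. Every homomorphism between complete structures is an embedding.

Let $W$ be the set of words $u=u_1\cdots u_n$ with $n\geq3$, $u_1=\#$, and $u_2,\dots,u_n\in\{0,1\}$. We write $W_n$ for the words of length $n$, and $W_{\leq n}$ for those of length at most $n$.

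\begin{definition}[Necklaces]
For $u\in W_n$, the \emph{necklace} $\bK_u$ is the complete structure on $\{1,\dots,n\}$ that has an arc with label $u_i$ from $i$ to $i+1$ for every $i$, indices taken modulo $n$, and in which all other pairs are joined by $E$. For $S\subseteq W$, let $\cK_S$ be the class of finite complete structures into which no $\bK_u$ with $u\in S$ embeds.
\end{definition}

\begin{lemma}\label{lem:templates}
The class $\cK_S$ is the age of a homogeneous structure $\bA_S$, which is a transitive model-complete core without algebraicity. For $u\in W$, we have $\bK_u\to\bA_S$ if and only if $u\notin S$.
\end{lemma}
\begin{proof}
Amalgamate two members of $\cK_S$ by joining all new pairs by $N$. Necklaces contain no such pair, so every necklace in the amalgam lies in one of the two sides. Hence $\cK_S$ has strong amalgamation, and its Fra\"iss\'e limit $\bA_S$ has no algebraicity. It is transitive because there is only one complete structure with one element. Its endomorphisms are embeddings, so it is a model-complete core by homogeneity.

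An embedding of $\bK_v$ into $\bK_u$ maps the directed cycle of $\bK_v$ onto the only directed cycle of $\bK_u$, and it matches the two arcs with label $\#$. Therefore $v=u$, which gives the last statement.
\end{proof}

\subsection{What a pp-power can decode}

For $u\in W_n$ and $a\in\{0,1\}$, put
\[
u^a:=u_1\,a\,u_2\,a\cdots u_n\,a\in W_{2n}.
\]
The word $u^a$ determines both $u$ and $a$. For $S\subseteq W$, put $S/a:=\{u\in W\mid u^a\in S\}$.

\begin{definition}[Doubling]
Let $\bX$ be complete and $a\in\{0,1\}$. The complete structure $\bX^a$ has domain $X\times\{1,2\}$, and its pairs are joined as follows:
\begin{itemize}
\item there is an arc with label $a$ from $(x,1)$ to $(x,2)$;
\item an arc from $x$ to $y$ gives an arc with the same label from $(x,2)$ to $(y,1)$;
\item if $N(x,y)$, then all four pairs $(x,i),(y,j)$ are joined by $N$;
\item all remaining pairs are joined by $E$.
\end{itemize}
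\end{definition}

Note that $(\bK_u)^a$ is isomorphic to $\bK_{u^a}$. Doubling creates no other necklaces.

\begin{lemma}\label{lem:reading}
If $\bK_v$ embeds into $\bX^a$, then $v=u^a$ for some $u\in W$ such that $\bK_u$ embeds into $\bX$.
\end{lemma}
\begin{proof}
The only arc leaving $(x,1)$ ends in $(x,2)$, and every arc leaving $(x,2)$ ends in some $(y,1)$. Hence the image of the cycle of $\bK_v$ has the form
\[
(x_1,1),(x_1,2),(x_2,1),(x_2,2),\dots,(x_n,1),(x_n,2),
\]
where $x_1,\dots,x_n$ is a directed cycle in $\bX$. Since $\bX$ is complete, $n\geq3$. If $x_i,x_j$ are distinct and not consecutive on this cycle, then $(x_i,1)$ and $(x_j,1)$ are joined by $E$, which excludes $N(x_i,x_j)$. Moreover, the pairs $(x_i,2),(x_j,1)$ and $(x_j,2),(x_i,1)$ are joined by $E$, which excludes an arc between $x_i$ and $x_j$. Thus $E(x_i,x_j)$. Since $a\neq\#$, exactly one arc of the cycle in $\bX$ has label $\#$. Reading the labels from that arc onwards gives $u$.
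\end{proof}

\begin{proposition}\label{prop:decode}
We have $\bA_{S/a}\preceq\bA_S$ for all $S\subseteq W$ and $a\in\{0,1\}$.
\end{proposition}
\begin{proof}
We define a gadget scheme $\Gamma$ of dimension $2$. For $Q\in\tau$, consider the complete structure on $\{x,y\}$ in which $Q(x,y)$ holds. The formula for $Q$ is the conjunction of all facts about the relations of $\tau$ that hold in the doubling of this structure, written in the variables $x_1,x_2,y_1,y_2$. For every complete $\bX$ with at least two elements, homomorphisms $\bX\to\Gamma(\bA_S)$ then correspond to homomorphisms $\bX^a\to\bA_S$.

By Lemma~\ref{lem:reading}, the age of $(\bA_{S/a})^a$ is contained in $\cK_S$. This structure therefore embeds into $\bA_S$, and so $\bA_{S/a}\to\Gamma(\bA_S)$.

Conversely, the relations of $\Gamma(\bA_S)$ are irreflexive, and $E$ and $N$ are symmetric. No pair is joined in two different ways, because the eight ways have eight different doublings. Join all unrelated pairs of distinct elements by $N$ to obtain a complete structure $\bY$. If $\bK_u$ embeds into $\bY$, then it uses none of the added pairs. Hence $\bK_u\to\Gamma(\bA_S)$, so $\bK_{u^a}\to\bA_S$, and $u\notin S/a$. Thus the age of $\bY$ is contained in $\cK_{S/a}$, and $\Gamma(\bA_S)\to\bY\to\bA_{S/a}$.
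\end{proof}

\subsection{What a pp-power can access}

From now until the proof of Theorem~\ref{thm:main}, gadget schemes turn $\tau$-structures into $\tau$-structures. For such a scheme, put
\[
\Gamma[S]:=\{u\in W\mid \bK_u\not\to\Gamma(\bA_S)\}.
\]
By Lemma~\ref{lem:templates}, if $\bA_T\preceq\bA_S$, then $T=\Gamma[S]$ for some $\Gamma$.

\begin{lemma}\label{lem:local}
For every $\Gamma$ there is $C\geq1$ such that, for all $n$ and $S$, the set $\Gamma[S]\cap W_n$ depends only on $S\cap W_{\leq Cn}$.
\end{lemma}
\begin{proof}
Let $d$ be the dimension of $\Gamma$, let $q$ bound the number of quantified variables in each of its formulas, and put $C:=2d+q$. Let $u\in W_n$, and let $\bY$ be obtained from $\Gamma^*(\bK_u)$ by making $E$ and $N$ symmetric. By~\eqref{eq:adjoint}, we have $u\notin\Gamma[S]$ if and only if $\bY\to\bA_S$.

If $\bY$ has a loop, or a pair that is joined in two different ways, then it maps to no $\bA_S$. Otherwise, $\bY\to\bA_S$ if and only if $\bY$ contains no necklace $\bK_v$ with $v\in S$. This condition is necessary by Lemma~\ref{lem:templates}. It is sufficient because all unrelated pairs can be joined by $N$.

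An element of $\bY$ that is not represented by a main variable belongs to a single copy of a formula, and it is related only to elements of that copy. Any two elements of a necklace are related. So a necklace in $\bY$ consists of main variables or lies within one copy, and it has at most $\max(dn,2d+q)\leq Cn$ elements.
\end{proof}

\subsection{The descriptive set theory perspective}

Let $f_0,f_1$ be maps from a set to itself. For a possibly empty sequence $\bar a=(a_1,\dots,a_m)$ of zeros and ones, write
\[
f_{\bar a}:=f_{a_m}\circ\dots\circ f_{a_1}\qquad\text{and}\qquad u^{\bar a}:=(\cdots(u^{a_m})^{a_{m-1}}\cdots)^{a_1}.
\]
The word $u^{\bar a}$ is $2^{|\bar a|}$ times as long as $u$.

\begin{proposition}\label{prop:coding}
Let $X$ be a standard Borel space and let $f_0,f_1\colon X\to X$ be Borel. There is a Borel map $x\mapsto S_x$ from $X$ to the subsets of $W$ such that, for all $x,y\in X$,
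\[
\bA_{S_y}\preceq\bA_{S_x}\iff y=f_{\bar a}(x)\text{ for some }\bar a.
\]
\end{proposition}
\begin{proof}
We regard $X$ as a Borel subset of $2^{\bN}$, and write $x|_j$ for the first $j$ digits of $x$. Enumerate the gadget schemes as $\Gamma_1,\Gamma_2,\dots$, and let $C_1,C_2,\dots$ be their constants from Lemma~\ref{lem:local}.

\emph{Step 1: the lengths.}
Put $n_0:=0$. For $j\geq1$, choose an odd number $n_j\geq3$ so large that $n_j>j\,n_{j-1}$ and
\begin{equation}\label{eq:growth}
2^{n_j-1}>2j\,n_j\,2^{n_{j-1}}+2j^2+2j.
\end{equation}
Let $V_j$ be the set of words of length at most $jn_j$ that have the form $u^{\bar a}$ with $u\in W_{n_l}$ for some $1\leq l<j$. There are at most $2^{n_{j-1}}$ choices for $u$, and fewer than $2jn_j$ sequences $\bar a$ with $2^{|\bar a|}\leq jn_j$. Hence $|V_j|\leq 2j\,n_j\,2^{n_{j-1}}$.

\emph{Step 2: the generic information.}
A \emph{test at level $j$} is a tuple $(i,s,T,\lambda)$, where
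\begin{itemize}
\item $i\leq j$ and $C_i\leq j$;
\item $s\in\{0,1\}^j$ and $T\subseteq V_j$;
\item $\lambda$ assigns a string in $\{0,1\}^j\setminus\{s\}$ to each $\bar a$ with $2^{|\bar a|}\leq C_i$.
\end{itemize}
A map $\varphi$ from $\{0,1\}^j$ to the subsets of $W_{n_j}$ \emph{fails} this test if
\begin{equation}\label{eq:test}
\varphi(s)=W_{n_j}\cap\Gamma_i\Bigl[\,T\cup\bigl\{u^{\bar a}\bigm| 2^{|\bar a|}\leq C_i,\ u\in\varphi(\lambda(\bar a))\bigr\}\Bigr].
\end{equation}
Choose the values of $\varphi$ independently and uniformly at random. The right-hand side of~\eqref{eq:test} does not depend on $\varphi(s)$, and $|W_{n_j}|=2^{n_j-1}$. So a given test is failed with probability $2^{-2^{n_j-1}}$. The domain of $\lambda$ has fewer than $2j$ elements, so the number of tests is at most $j\cdot2^j\cdot2^{|V_j|}\cdot2^{2j^2}$. By~\eqref{eq:growth}, some map $\varphi_j$ fails no test at level $j$. Fix such a map for every $j\geq1$.

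\emph{Step 3: the coding.}
Define
\[
S_x:=\bigl\{u^{\bar a}\bigm| j\geq1,\ \bar a\in\{0,1\}^{<\omega},\ u\in\varphi_j\bigl(f_{\bar a}(x)|_j\bigr)\bigr\}.
\]
The map $x\mapsto S_x$ is Borel. A word $v^a$ has even length, whereas all $n_j$ are odd. Hence $v^a$ can equal a word $u^{\bar a}$ in this definition only if $\bar a$ begins with $a$ and $v=u^{(a_2,\dots,a_m)}$. It follows that
\[
S_x/a=S_{f_a(x)}.
\]
By Proposition~\ref{prop:decode} and the transitivity of $\preceq$, we obtain $\bA_{S_y}\preceq\bA_{S_x}$ whenever $y=f_{\bar a}(x)$.

\emph{Step 4: there are no other pp-constructions.}
Suppose that $y\neq f_{\bar a}(x)$ for all $\bar a$, but $S_y=\Gamma_i[S_x]$ for some $i$. Only finitely many $\bar a$ satisfy $2^{|\bar a|}\leq C_i$. We can therefore choose $j\geq\max(i,C_i)$ such that, for all of them, the string $\lambda(\bar a):=f_{\bar a}(x)|_j$ differs from $s:=y|_j$. Put $T:=S_x\cap V_j$. Then $(i,s,T,\lambda)$ is a test at level $j$.

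Let $S'$ be the argument of $\Gamma_i$ in~\eqref{eq:test} for this test and for $\varphi=\varphi_j$. Clearly $S'\subseteq S_x$. Conversely, consider a word $u^{\bar a}\in S_x$ of length at most $C_in_j$, where $u\in\varphi_l(f_{\bar a}(x)|_l)$. Since $n_{j+1}>C_in_j$, we have $l\leq j$. If $l<j$, then the word lies in $T$. If $l=j$, then $2^{|\bar a|}\leq C_i$ and $u\in\varphi_j(\lambda(\bar a))$. In both cases the word lies in $S'$. Lemma~\ref{lem:local} now gives
\[
W_{n_j}\cap\Gamma_i[S']=W_{n_j}\cap\Gamma_i[S_x]=W_{n_j}\cap S_y=\varphi_j(s),
\]
where the last equality holds because $n_j$ is odd. So $\varphi_j$ fails a test, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, let $\leq$ be a countable Borel quasi-order on $X$, with maps $g_i$ as in~\eqref{eq:LN}. On $X\times\bN$, define
\[
f_0(x,i):=(x,i+1)\qquad\text{and}\qquad f_1(x,i):=(g_i(x),0).
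\]
Since $\leq$ is reflexive and transitive, $(y,0)$ has the form $f_{\bar a}(x,0)$ if and only if $y\leq x$. By Proposition~\ref{prop:coding}, the map $x\mapsto\bA_{S_{(x,0)}}$ reduces $\leq$ to $\preceq$. By Lemma~\ref{lem:templates}, its values lie in the smaller class of the theorem. To see that it can be chosen Borel, build $\bA_S$ on $\bN$ by processing the one-point extension requests in a fixed order. Each step depends on the membership of only finitely many words in $S$.

For the upper bound, let $Z$ be the standard Borel space of pairs $(\sigma,L)$, where $\sigma$ is a finite signature and $L$ is a set of isomorphism types of finite $\sigma$-structures. Every gadget scheme $\Gamma$, between arbitrary finite signatures, induces a partial Borel map $L\mapsto\{\bX\mid\Gamma^*(\bX)\in L\}$ on $Z$. Reachability under these countably many maps is a countable Borel quasi-order. By~\eqref{eq:adjoint}, the map induced by $\Gamma$ sends $\CSP(\bA)$ to $\CSP(\Gamma(\bA))$. A pp-power of a pp-power is a pp-power, so the points reachable from $\CSP(\bA)$ are exactly the CSPs of the pp-powers of $\bA$. These pp-powers are $\omega$-categorical if $\bA$ is, and then equality of CSPs is the same as homomorphic equivalence. Hence the Borel map $\bA\mapsto\CSP(\bA)$ reduces $\preceq$ to this quasi-order.
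\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply the lower bound to the quasi-order $E_\infty$. For the upper bound, note that the symmetric part of a countable Borel quasi-order is a countable Borel equivalence relation.
\end{proof}

\section{On bi-interpretability}\label{sect:biint}

Let $\bA$ be a homogeneous Ramsey structure in a finite signature, and let $G:=\Aut(\bA)$. A \emph{sort} is a set on which $G$ acts with finitely many orbits and with open stabilisers. By $\omega$-categoricity, finite products of sorts are sorts. We work within a fixed countable family of sorts that is closed under finite products and contains all sorts under discussion. Their elements are called \emph{imaginaries}.

We write $c\equiv c'$ if $c$ and $c'$ lie in the same orbit, and $e\in\dcl(c)$ if the stabiliser $G_c$ fixes $e$. A \emph{support} of $e$ is a finite tuple $s$ from $A$ with $e\in\dcl(s)$.

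\subsection{Generic supports}

The following lemma is the standard construction of invariant types from extreme amenability.

\begin{lemma}\label{lem:generic}
For all imaginaries $e,c$, one can designate a non-empty set of supports of $e$ as \emph{generic for $e$ over $c$}, such that the following hold.
\begin{itemize}
\item[(i)] A support that is generic for $e$ over $c$ is generic for $e$ over every $c_0\in\dcl(e,c)$.
\item[(ii)] If $(e,c)\equiv(e',c')$, $s$ is generic for $e$ over $c$, and $s'$ is generic for $e'$ over $c'$, then $(e,c,s)\equiv(e',c',s')$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a representative $e$ of an orbit and a support $s_0$ of $e$. For $s\in G_es_0$, let $p_s$ be the function that sends each imaginary $c$ to the orbit of $(e,c,s)$. These functions lie in a product of finite sets. The group $G_e$ acts continuously on this product by $(gp)(c):=p(g^{-1}c)$, and $gp_s=p_{gs}$. By Theorem~\ref{thm:KPT}, the closure of $\{p_s\mid s\in G_es_0\}$ contains a fixed point $p$.

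For $g\in G$, call $s$ generic for $ge$ over $gc$ if $(ge,gc,s)\in p(c)$. This is well defined because $G_e$ fixes $p$, and (ii) is immediate. On any two arguments $c,c_0$, the function $p$ agrees with some $p_s$. This gives the existence of generic supports as well as (i).
\end{proof}

Let $\bar e=(e_1,\dots,e_n)$. We call $\bar s=(s_1,\dots,s_n)$ \emph{generic for $\bar e$ over $c$} if each \emph{block} $s_i$ is generic for $e_i$ over $(c,\bar e,s_1,\dots,s_{i-1})$. Such sequences exist, and the lemma yields two properties.
\begin{itemize}
\item[(G1)] For $I\subseteq\{1,\dots,n\}$, the subsequence $\bar s_I$ is generic for $\bar e_I$ over every $c_0\in\dcl(c)$.
\item[(G2)] The orbit of $(c,\bar e,\bar s)$ depends only on the orbit of $(c,\bar e)$.
\end{itemize}
In particular, $e_i$ is the image of $s_i$ under an equivariant map that depends only on the orbit of $e_i$.

\begin{proposition}\label{prop:sorts}
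Let $b>k\geq2$. Suppose that the relations of $\bA$ have arity at most $k$ and that $\bA$ has bounds of size at most $b$. For a sort $E$, let $\bE$ be the structure on $E$ whose relations are the $G$-orbits on $E^k$. Then every isomorphism between finite substructures of $\bE$ is induced by an element of $G$, and $\bE$ has bounds of size at most $b$.
\end{proposition}
\begin{proof}
Suppose that $\bar e\mapsto\bar e'$ is an isomorphism between finite substructures. Choose generic sequences $\bar s$ and $\bar s'$ over the empty tuple. Any $k$ entries of $\bar s$ lie in at most $k$ blocks. By (G1) and (G2), the tuples $\bar s$ and $\bar s'$ therefore satisfy the same atomic formulas. Some $g\in G$ maps $\bar s$ to $\bar s'$, and by equivariance it maps $\bar e$ to $\bar e'$.

Now let $\bX$ be a structure on $\{1,\dots,n\}$ such that every substructure with at most $b$ elements embeds into $\bE$. For each $I\subseteq X$ with $|I|\leq b$, embed $I$ into $\bE$ and let $O_I$ be the orbit of a generic sequence for the image. By the first part and (G2), the orbit $O_I$ does not depend on the embedding. By (G1), it projects onto $O_J$ for $J\subseteq I$.

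Take a block of variables of the appropriate length for each element of $X$. Declare an atomic formula in these variables to be true if it holds in $O_I$, for any $I$ that contains the blocks involved. This does not depend on $I$. Since $b>k\geq2$, the declared equality is an equivalence relation that respects the declared relations. Any $b$ elements of the quotient are represented in at most $b$ blocks, so the quotient contains no bound and embeds into $\bA$. We obtain tuples $s_1,\dots,s_n$ with $\bar s_I\in O_I$ for all $I$. Applying the equivariant maps to these tuples gives a map $X\to E$ that is an embedding on every $I$. It is therefore an embedding of $\bX$.
\end{proof}

\subsection{Bounding the dimension}

The next lemma takes the place of Rubin's argument in~\cite{FP}.

\begin{lemma}\label{lem:dimension}
Suppose that $\bA$ has closure arity at most $r$. If $a\in A$ lies in $\dcl(e_1,\dots,e_n)$ for imaginaries $e_1,\dots,e_n$, then $a\in\dcl(\bar e_I)$ for some $I$ with $|I|\leq r$.
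\end{lemma}
\begin{proof}
Let $\bar s$ be generic for $\bar e$ over $a$. Then $a\in\dcl(\bar s)$, so $a\in\dcl(\bar s_I)$ for some $I$ with $|I|\leq r$. Suppose that $(a',\bar e_I)\equiv(a,\bar e_I)$, and let $\bar t$ be generic for $\bar e_I$ over $(a,a')$. By (G1) and (G2),
\[
(a,\bar s_I)\equiv(a,\bar t)\equiv(a',\bar t).
\]
The first equivalence gives $a\in\dcl(\bar t)$, and the second then gives $a'=a$.
\end{proof}

\begin{lemma}\label{lem:binary}
Suppose that the relations of $\bA$ have arity at most two, that $\bA$ has bounds of size at most $b\geq1$, and that $G$ has $t$ orbits on pairs. Then $\bA$ has closure arity at most $tb$.
\end{lemma}
\begin{proof}
Let $a\in\dcl(S)$. We may assume that $a\notin S$. Consider an orbit $O$ that contains a pair $(a,a')$ with $a'\neq a$ and $a'\equiv a$. Extend $S\cup\{a\}$ by a new point that is related to $S$ as $a$ is, and to $a$ as $O$ prescribes. Since the signature is binary, this specifies a structure. It does not lie in the age of $\bA$, because otherwise homogeneity would give an automorphism that fixes $S$ and moves $a$. So it contains a copy of a bound.

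Choose one such copy for each $O$, and let $S_0$ be the set of elements of $S$ occurring in them. Then $|S_0|\leq tb$. If an automorphism fixed $S_0$ pointwise and sent $a$ to some $a'\neq a$, then the bound chosen for the orbit of $(a,a')$ would embed into $\bA$. Hence $a\in\dcl(S_0)$.
\end{proof}

\subsection{The computational complexity perspective}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Choose $b>k\geq2$ such that $k$ bounds the arities and $b$ bounds the sizes of the bounds of both $\bA$ and $\bB$. Let $\bA^*$ be the structure on $A$ whose relations are the orbits of $k$-tuples. Let $m$ be the number of orbits of elements of $\bA$, and let $H:=\Aut(\bB)$.

A \emph{candidate} is a sort $E$ of $\bB$ that is a disjoint union of $m$ sets $O/{\sim}$, where $O$ is an $H$-orbit on $B^r$ and $\sim$ is an invariant equivalence relation on $O$. The orbits of tuples of any given length, and the projections between them, can be computed from the bounds. So we can list the finitely many candidates, and we can compute the orbits on all products $E^n\times B^{n'}$. We accept if some candidate passes two tests.
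\begin{itemize}
\item[(1)] Every element of $B$ lies in $\dcl(\bar e)$ for some $\bar e\in E^r$.
\item[(2)] There is a bijection between the relations of $\bE$ and those of $\bA^*$ under which the two structures have the same substructures of size at most $b$.
\end{itemize}
Both tests concern orbits of tuples of bounded length, so they are decidable.

Suppose that $E$ passes. By Proposition~\ref{prop:sorts}, both $\bE$ and $\bA^*$ are homogeneous with bounds of size at most $b$. By (2), they are isomorphic. By (1), the continuous homomorphism $H\to\Aut(\bE)$ is a topological embedding, so its image is closed. The image is also dense, by Proposition~\ref{prop:sorts}. Hence $H$ is topologically isomorphic to $\Aut(\bA)$, and the structures are bi-interpretable.

Conversely, a topological isomorphism of the two groups turns $A$ into a sort of $\bB$ and $B$ into a sort of $\bA$. By Lemma~\ref{lem:dimension} for $\bA$, each element of $A$ is definable over an $r$-tuple from $B$. Thus $A$ is isomorphic to a candidate, and this candidate passes (2). It passes (1) by Lemma~\ref{lem:dimension} for $\bB$.

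We turn to $\bC$ and $\bD$. Each successful candidate, together with a bijection as in (2), identifies $A$ with $E$, uniquely up to the action of the group. By transitivity and (1), we can compute equivariant surjections $\gamma$ from an orbit on $B^r$ onto $A$, and $\delta$ from an orbit on $A^r$ onto $B$. Whether $\gamma$ and $\delta$ form a pp-bi-interpretation of $\bC$ and $\bD$ amounts to finitely many questions of pp-definability. We answer them by Theorem~\ref{thm:BPT}, and accept if all answers are positive for some candidate and bijection.

It remains to show that we accept whenever a pp-bi-interpretation exists. Such a bi-interpretation identifies the two polymorphism clones, so that a single clone acts on both $A$ and $B$~\cite{TopoBirk}. Its restriction to the automorphism groups yields a successful candidate and a bijection. Every orbit on $A^n\times B^{n'}$ is the image of an orbit of tuples from $B$ under a map that commutes with the clone, namely the map that applies the given interpretation to $n$ blocks of coordinates. Since $\bD$ is a model-complete core, the clone preserves all these orbits. In particular, it preserves the graphs of $\gamma$ and $\delta$. Each relation that we test is obtained from these graphs and from the relations of $\bC$ and $\bD$ by conjunction and existential quantification. It is therefore preserved by the clone, and hence pp-definable.
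\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Lemma~\ref{lem:binary} computes a suitable $r$ from the input.
\end{proof}

\end{document}
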